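\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\om}{\omega_{TV}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Locally private rates of convergence\\ from one hyperplane and $n$ coin tosses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rohde and Steinberger showed that, under $\alpha$-local differential privacy, the minimax risk for estimating a bounded linear functional over a convex dominated model is of order $l(\om(n^{-1/2}))$, where $l$ is the loss and $\om$ is the total variation modulus of continuity. They also showed that a shifted average of binary responses attains this order. We give a short proof of both statements. A single separating hyperplane supplies the privatization mechanism, the estimator and its bias bound at once. For the lower bound, we write the output of any sequentially interactive mechanism, under two given distributions, as a randomization of $n$ coin tosses. The proof covers all sample sizes, privacy levels and loss functions of the original theorem, and it improves the constants. The known extension to non-convex models is obtained as well.
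\end{abstract}

\section{Introduction}

Local differential privacy allows statistical inference from data that their owners never disclose. Each individual randomizes his or her own record, as in the surveys of \citet{Warner65}, and the law of the response may depend on the record only through a factor of at most $e^\alpha$ \citep{Dwork06}. This protection costs accuracy. \citet{Duchi18} determined the cost in a number of classical problems, and \citet{RS20}, henceforth RS, found a general formula for it, in analogy with the non-private theory of \citet{Donoho91}.

To state the formula, let $X_1,\dots,X_n$ be iid from an unknown $P\in\P$, and let $\M_{n,\alpha}(\P,\theta)$ be the minimax risk for estimating $\theta(P)\in\R$ under the loss $l$, when both the $\alpha$-private mechanism and the estimator may be chosen. Put
\[
\om(\eps):=\sup\{|\theta(P_0)-\theta(P_1)|:\ P_0,P_1\in\P,\ \dtv(P_0,P_1)\le\eps\}.
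\]
Suppose that $\P$ is convex and dominated, that $\theta$ is linear and bounded, and that $l$ satisfies a doubling condition. The main theorem of RS asserts that, for fixed $\alpha$,
\begin{equation}\label{eq:main}
\M_{n,\alpha}(\P,\theta)\;\asymp\; l\big(\om(n^{-1/2})\big).
\end{equation}
It comes with explicit bounds for all $n$ and $\alpha$, and the rate is attained by an affine function of the mean of independent binary responses (Corollaries~3.1, 4.3 and~4.5 of RS; we use the numbering of the arXiv version).

The original upper bound is reached in several stages. RS build a binary search estimator from minimax tests and bound its risk by a privatized Hellinger modulus. They then optimize this modulus over binary channels by Sion's minimax theorem. Finally, an analysis of the critical values of the tests shows that the estimator is nearly affine. Their lower bound relies on an information inequality of Duchi, Jordan and Wainwright.

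The purpose of this article is to show that none of these stages is needed. Identify $P$ with its density $p$. The definition of $\om$ says that the convex set of differences $(p_0-p_1,\,\theta(P_0)-\theta(P_1))$ misses an open half-cylinder in $L_1\times\R$. A hyperplane between the two sets yields a bounded function $\ell$ and a number $b$ with
\begin{equation}\label{eq:intro}
\sup_{P\in\P}\big|\E_P[\ell]+b-\theta(P)\big|+\eps\|\ell\|_\infty\;\le\;\tfrac12\,\om(\eps).
\end{equation}
For $\eps=n^{-1/2}(e^\alpha+1)/(e^\alpha-1)$, the two terms on the left are the worst case bias and the noise level of the shifted mean of binary responses based on $\ell$. This gives the upper bound. The information inequality behind the lower bound is proved from scratch, without densities or entropies, by a reduction to coin tossing.

Both ideas have precedents. Optimality of affine estimators by convex duality is the theme of \citet{Donoho94} and \citet{JN09}. Closest to \eqref{eq:intro} is \citet[Theorem~4]{PSW17}. For non-private mixture models on finite sets, they identify the best trade-off between bias and supremum norm with a total variation program, and they note that Hoeffding's inequality then controls the error. Inequality \eqref{eq:intro} is a version of their duality for general convex models, and we claim no novelty for the principle. \citet{PW19} treat infinite-dimensional models with a given observation kernel, using a $\chi^2$-modulus and a minimax theorem under compactness assumptions on the model. Separating from an \emph{open} set requires no compactness and no exchange of infimum and supremum. The reduction to coins adapts the device by which \citet{KOV17} proved the optimal composition theorem for differential privacy. Related results under local privacy are the local minimax theory of \citet{DuchiRuan24} and the optimality of non-interactive tests between convex hypotheses \citep{Joseph19}. We are not aware of an earlier proof of the theorem of RS along the present lines.

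Section~\ref{sec:prelim} fixes the notation and lists the three textbook facts on which the proof of \eqref{eq:main} rests. Section~\ref{sec:lower} contains the lower bound and Section~\ref{sec:upper} the upper bound. The appendix derives the extension to non-convex models in Corollary~E.1 of RS. Their intermediate risk bound for an arbitrary prescribed channel (Theorem~4.1 of RS) is bypassed, and we do not reprove it.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{The private minimax risk}

Let $\P$ be a non-empty set of probability measures on $(\X,\mathcal F)$, and let $\theta:\P\to\R$. For convex $\P$, we call $\theta$ \emph{linear} if it preserves convex combinations. The model is \emph{dominated} if all its elements have densities with respect to one $\sigma$-finite measure. We write $\dtv(P_0,P_1)=\sup_A|P_0(A)-P_1(A)|$ and $\|\ell\|_\infty=\sup_{x}|\ell(x)|$.

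Fix $\alpha\in(0,\infty)$. An \emph{$\alpha$-sequentially interactive channel} $Q$ generates $Z_1,\dots,Z_n\in\R^q$, for some $q\in\N$, one after another. Given the data and the earlier responses, $Z_i$ is drawn from a Markov kernel $Q_i(\cdot\,|X_i,Z_1,\dots,Z_{i-1})$ satisfying
\begin{equation}\label{eq:priv}
Q_i(A|x,z)\le e^\alpha\,Q_i(A|x',z)\qquad\text{for all }A,\ x,\ x'\text{ and }z=(z_1,\dots,z_{i-1}).
\end{equation}
The channel is \emph{non-interactive} if no $Q_i$ depends on $z$. Let $QP^{\otimes n}$ be the law of $(Z_1,\dots,Z_n)$ when the $X_i$ are iid from $P$. For a non-decreasing loss $l:[0,\infty)\to[0,\infty)$, set
\[
\M_{n,\alpha}(\P,\theta):=\inf_Q\,\inf_{\hat\theta}\,\sup_{P\in\P}\ \E_{QP^{\otimes n}}\big[l(|\hat\theta-\theta(P)|)\big],
\]
where $Q$ ranges over all $\alpha$-sequentially interactive channels and $\hat\theta$ over all measurable functions of the responses. We denote the left limit of $l$ at $t\in(0,\infty]$ by $l(t^-)$, and we put $l(0^-):=l(0)$. Throughout,
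\[
\kappa:=\frac{e^\alpha+1}{e^\alpha-1}.
\]

\subsection{Three classical facts}

\begin{itemize}
\item[(F1)] If $K$ and $U$ are disjoint non-empty convex subsets of a real normed space and $U$ is open, then some continuous linear functional $\Lambda$ satisfies $\Lambda(k)<\Lambda(u)$ for all $k\in K$, $u\in U$ \citep[Theorem~3.4]{RudinFA}.
\item[(F2)] If $\mu$ is $\sigma$-finite, then every continuous linear functional on $L_1(\mu)$ has the form $f\mapsto\int\ell f\,d\mu$, and its norm is the essential supremum of $|\ell|$ \citep[Theorem~6.16]{RudinRCA}.
\item[(F3)] If $S_1,\dots,S_n$ are independent with values in $[-1,1]$ and $T=n^{-1/2}\sum_i(S_i-\E S_i)$, then $\E e^{\lambda T}\le e^{\lambda^2/2}$ for all $\lambda\in\R$ \citep{Hoeffding63}.
\end{itemize}

\section{A general lower bound on the private minimax risk}\label{sec:lower}

In this section $\P$ and $\theta$ are arbitrary. Up to a constant factor, the following inequality is due to \citet{Duchi18}, who obtain it from a bound on the Kullback--Leibler divergence.

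\begin{lemma}\label{lem:coins}
For every $\alpha$-sequentially interactive channel $Q$ and all $P_0,P_1\in\P$,
\[
\dtv\big(QP_0^{\otimes n},QP_1^{\otimes n}\big)\le\sqrt n\,(e^\alpha-1)\,\dtv(P_0,P_1).
\]
\end{lemma}

\begin{proof}
Put $\delta=(e^\alpha-1)\dtv(P_0,P_1)$. We may assume $0<n\delta^2\le1$, as the claim is trivial otherwise. Since $X_i$ is independent of $Z_1,\dots,Z_{i-1}$, the law $QP_j^{\otimes n}$ is the composition of the kernels $M_{j,i}(A|z):=\int Q_i(A|x,z)\,P_j(dx)$, $i=1,\dots,n$. By \eqref{eq:priv}, the integrand takes its values in $[m,e^\alpha m]$, where $m$ is its infimum over $x$. Hence
\[
|M_{1,i}(A|z)-M_{0,i}(A|z)|\le(e^\alpha-1)\,m\,\dtv(P_0,P_1)\le\delta\,M_{0,i}(A|z).
\]
Consequently $K_i^{\pm}:=M_{0,i}\pm(M_{1,i}-M_{0,i})/\delta$ are Markov kernels, and
\[
M_{0,i}=\tfrac12K_i^++\tfrac12K_i^-,\qquad
M_{1,i}=\tfrac{1+\delta}2K_i^++\tfrac{1-\delta}2K_i^-.
\]
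In words, step $i$ tosses a coin to choose between $K_i^+$ and $K_i^-$, and only the bias of the coin depends on the hypothesis.

For $\sigma\in\{\pm1\}^n$, let the probability measure $K^\sigma$ be the composition of $K_1^{\sigma_1},\dots,K_n^{\sigma_n}$, and put $L=\prod_i(1+\delta\sigma_i)$. For uniformly distributed $\sigma$ we have $\E L=1$ and $\E L^2=(1+\delta^2)^n$. Multiplying out the compositions gives, for every event $B$,
\[
QP_1^{\otimes n}(B)-QP_0^{\otimes n}(B)=\E\big[(L-1)K^\sigma(B)\big]\le\E|L-1|\le\sqrt{(1+\delta^2)^n-1}.
\]
The first inequality can be improved by a factor $\frac12$, because $\E[L-1]=0$ allows us to replace $K^\sigma(B)$ by $K^\sigma(B)-\frac12$. Since $(1+\delta^2)^n-1\le e^{n\delta^2}-1\le2n\delta^2$, the total variation distance is at most $\delta\sqrt{n/2}$.
\end{proof}

The lower bound now follows by the two-point method of \citet{LeCam73}.

\begin{theorem}\label{thm:lower}
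For all $n\in\N$, $\alpha\in(0,\infty)$, $\eta\in(0,1)$ and every non-decreasing loss $l$,
\[
\M_{n,\alpha}(\P,\theta)\;\ge\;\frac\eta2\;l\left(\left[\frac12\,\om\left(\frac{1-\eta}{\sqrt n\,(e^\alpha-1)}\right)\right]^-\right).
\]
\end{theorem}

\begin{proof}
Fix $Q$ and $\hat\theta$, and let $P_0,P_1\in\P$ satisfy $\dtv(P_0,P_1)\le(1-\eta)/(\sqrt n(e^\alpha-1))$. By Lemma~\ref{lem:coins},
\begin{equation}\label{eq:close}
\dtv\big(QP_0^{\otimes n},QP_1^{\otimes n}\big)\le1-\eta .
\end{equation}
Put $t=\frac12|\theta(P_0)-\theta(P_1)|$ and $B=\{|\hat\theta-\theta(P_0)|\ge t\}$. Outside $B$ we have $|\hat\theta-\theta(P_1)|\ge t$. The risks at $P_0$ and $P_1$ therefore sum to at least
\[
l(t)\big[QP_0^{\otimes n}(B)+QP_1^{\otimes n}(B^c)\big]\ge\eta\,l(t).
\]
Take the supremum over all such pairs.
\end{proof}

\begin{remark}
Corollary~3.1 of RS also contains the non-private bound of \citet{Donoho91}, in terms of the modulus $\omega_H$ for the Hellinger distance $\dH$. It follows in the same way. Given $\eta_0\in(0,1)$, choose $c\in(0,1]$ with $\eta^{2c^2}\ge\eta(2-\eta)$ for all $\eta\in(0,\eta_0]$. This is possible because $\log(2-\eta)/|\log\eta|$ is continuous, less than $1$, and tends to $0$ as $\eta\to0$. Let $\eta\le\eta_0$, $n\ge|\log\eta|$ and $h:=\dH(P_0,P_1)\le c\sqrt{|\log\eta|/n}\le 1$. The affinity $\rho=\int\sqrt{p_0p_1}=1-\dH^2/2$ is multiplicative, $\dtv^2\le1-\rho^2$ by Cauchy--Schwarz, and channels do not increase $\dtv$. Hence
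\[
\dtv^2\big(QP_0^{\otimes n},QP_1^{\otimes n}\big)\le1-(1-h^2/2)^{2n}\le1-e^{-2nh^2}\le1-\eta^{2c^2}\le(1-\eta)^2.
\]
This is \eqref{eq:close}, so Theorem~\ref{thm:lower} also holds with $\omega_H(c\sqrt{|\log\eta|/n})$ in place of the $\om$ term. The two bounds together imply Corollary~3.1 of RS.
\end{remark}

\section{Attainability of the lower bound}\label{sec:upper}

We work under the two conditions of RS.
\begin{itemize}
\item[A)] The functional $\theta$ is bounded on $\P$.
\item[B)] The loss is non-decreasing, $l(0)=0$, and there is $a>1$ with $l(\frac32t)\le a\,l(t)$ for all $t\ge0$.
\end{itemize}
Put $\gamma=\log a/\log\frac32$. Applying B) $\lceil\log u/\log\frac32\rceil$ times yields
\begin{equation}\label{eq:doubling}
l(ut)\le a\,u^\gamma\,l(t)\qquad(u\ge1,\ t\ge0).
\end{equation}

\subsection{The separating hyperplane}

The next proposition is the only step of the upper bound that uses the structure of $\P$ and $\theta$.

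\begin{proposition}\label{prop:sep}
Let $\P$ be convex and dominated, and let $\theta$ be linear and bounded. For every $\eps>0$ there are a bounded measurable $\ell:\X\to\R$ and $b\in\R$ such that
\begin{equation}\label{eq:bias}
\big|\E_P[\ell]+b-\theta(P)\big|\;\le\;\tfrac12\,\om(\eps)-\eps\|\ell\|_\infty\qquad\text{for all }P\in\P.
\end{equation}
\end{proposition}

\begin{proof}
Put $w=\om(\eps)<\infty$, and let $p_j$ denote the density of $P_j$ with respect to the dominating measure $\mu$. In $L_1(\mu)\times\R$ consider
\[
K=\big\{\big(p_0-p_1,\ \theta(P_0)-\theta(P_1)\big):P_0,P_1\in\P\big\},\qquad
U=\big\{(f,t):\|f\|_1<2\eps,\ t>w\big\}.
\]
Both sets are convex, and $U$ is open. They are disjoint by the definition of $w$, since $\|p_0-p_1\|_1=2\dtv(P_0,P_1)$. By (F1) and (F2), there is a functional $\Lambda(f,t)=ct-\int\ell f\,d\mu$ with $\Lambda(k)<\Lambda(u)$ for all $k\in K$, $u\in U$. Taking $k=(0,0)$ and $u=(0,w+1)$ shows that $c>0$, so we may rescale to $c=1$. After changing $\ell$ on a $\mu$-null set, $\|\ell\|_\infty$ equals the essential supremum of $|\ell|$. With $g(P):=\theta(P)-\E_P[\ell]$, the separation reads
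\[
g(P_0)-g(P_1)\;\le\;\inf_U\Lambda\;=\;w-2\eps\|\ell\|_\infty\qquad\text{for all }P_0,P_1\in\P.
\]
Take $b=\frac12(\sup g+\inf g)$.
\end{proof}

\subsection{Optimality of affine estimators}

For bounded measurable $\ell$, put $z_0=\kappa\|\ell\|_\infty$. We use the same binary channel $Q^{(\alpha,\ell)}$ as RS, a form of randomized response \citep[see also][]{Duchi18}. Independently of the others, individual $i$ draws a sign $S_i$ and releases $Z_i=z_0S_i$, where
\[
\Pr(S_i=\pm1\,|\,X_i=x)=\frac12\Big(1\pm\frac{\ell(x)}{z_0}\Big),\qquad\frac00:=0.
\]
These probabilities lie between $\frac12(1-\kappa^{-1})$ and $\frac12(1+\kappa^{-1})$, whose ratio is $e^\alpha$, so \eqref{eq:priv} holds. Moreover $\E Z_i=\E_P[\ell]$. Thus the mean $\bar Z_n$ of the responses satisfies
\begin{equation}\label{eq:noise}
\bar Z_n-\E_P[\ell]=\frac{\kappa}{\sqrt n}\,\|\ell\|_\infty\,T,\qquad T:=\frac1{\sqrt n}\sum_{i=1}^n(S_i-\E S_i).
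\end{equation}

\begin{lemma}\label{lem:loss}
Under B), $\E\big[l\big(t\,(1\vee|T|)\big)\big]\le C_a\,l(t)$ for all $t\ge0$, where $C_a:=2a^{3/2}(1+\log a)^{\gamma/2}$.
\end{lemma}

\begin{proof}
Put $s=\sqrt{1+\log a}$ and $\lambda=\gamma/(es)$. Then $\lambda^2\le\log a$, because $e\log\frac32>1$. From $y\le e^{y/e}$ and $s\ge1$ we get $1\vee|T|\le s\,e^{|T|/(es)}$. By \eqref{eq:doubling} and (F3), the expectation is at most
\[
a\,s^\gamma\,l(t)\,\E e^{\lambda|T|}\le2a\,s^\gamma e^{\lambda^2/2}\,l(t)\le C_a\,l(t).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
Let $\P$ be convex and dominated, let $\theta$ be linear, and assume A) and B). For all $n\in\N$ and $\alpha\in(0,\infty)$ there are a bounded measurable $\ell$ and $b\in\R$ such that
\[
\M_{n,\alpha}(\P,\theta)\;\le\;\sup_{P\in\P}\E_{Q^{(\alpha,\ell)}P^{\otimes n}}\Big[l\big(|\bar Z_n+b-\theta(P)|\big)\Big]\;\le\;C_a\;l\left(\frac12\,\om\Big(\frac{\kappa}{\sqrt n}\Big)\right).
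\]
\end{theorem}

\begin{proof}
Take $\ell$ and $b$ from Proposition~\ref{prop:sep} with $\eps=\kappa/\sqrt n$, and put $t=\frac12\om(\eps)$. By \eqref{eq:bias} and \eqref{eq:noise},
\[
|\bar Z_n+b-\theta(P)|\;\le\;\big(t-\eps\|\ell\|_\infty\big)+\eps\|\ell\|_\infty|T|\;\le\;t\,(1\vee|T|),
\]
since the bracket is non-negative by \eqref{eq:bias}. Apply Lemma~\ref{lem:loss}.
\end{proof}

\subsection{The minimax rate}

\begin{corollary}\label{cor:rate}
Under the assumptions of Theorem~\ref{thm:upper}, \eqref{eq:main} holds for all $n\in\N$, with constants depending only on $a$ and $\alpha$. The rate is attained by $\bar Z_n+b$ under the non-interactive channel $Q^{(\alpha,\ell)}$.
\end{corollary}

\begin{proof}
For $\lambda\in(0,1]$, replacing $P_1$ by $(1-\lambda)P_0+\lambda P_1$ multiplies both $\dtv(P_0,P_1)$ and $|\theta(P_0)-\theta(P_1)|$ by $\lambda$. Hence $\om(\lambda\eps)\ge\lambda\,\om(\eps)$. As $\om$ is non-decreasing, a constant factor in its argument changes its value by at most that factor. The loss has a similar property by \eqref{eq:doubling}, and $l(t^-)\ge l(\frac23t)\ge l(t)/a$. So the bounds of Theorem~\ref{thm:lower}, with $\eta=\frac12$, and of Theorem~\ref{thm:upper} are both within constant factors of $l(\om(n^{-1/2}))$.
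\end{proof}

For $\alpha\le1$, the same argument gives $\M_{n,\alpha}(\P,\theta)\asymp l\big(\om((n\alpha^2)^{-1/2})\big)$ with constants depending on $a$ alone. The effective sample size is then $n\alpha^2$, as found by RS.

\begin{remark}\label{rem:const}
Theorem~\ref{thm:upper} implies Corollaries~4.3 and~4.5 of RS, including their constants. Those bounds have the form $C\,l(\om(4\kappa/\sqrt n))$, and the projection onto the closed range of $\theta$ used in the second one can only reduce the error. The constants $C$ in these corollaries, and in Corollary~E.1 of RS, are all at least
\[
\frac{8a^2}{2a-1}\,a^{\lceil\log D/\log(3/2)\rceil+1}\;\ge\;4a^2D^\gamma
\]
for some $D$ with $D^2\ge3(1+\log a)$. Since $3^{\gamma/2}\ge\sqrt a$, they exceed $aC_a$. Unlike the constant for the affine estimator in RS, $C_a$ does not depend on $\alpha$.
\end{remark}

\begin{remark}
The left limit of $l$ in Theorem~\ref{thm:lower} also appears in Corollary~3.1 of RS, although their two-sided summary after Corollary~4.3 suppresses it. It is immaterial for continuous losses, but it cannot be dropped in general. Take $\theta=p$ in the Bernoulli model with $0<p<1$, let $n=1$, and let $\alpha$ be so small that the modulus in the bound equals $1$. If $l(t)=t$ for $t<\frac12$ and $l(t)=5t$ otherwise, then the constant estimator $\frac12$ has maximal risk $\frac12<\frac14\,l(\frac12)$.
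\end{remark}

\appendix

\section{Attainability without convexity}

RS also obtain the upper bound for connected models, under the assumption of an approximate minimax identity. This extension is not needed for the results above. For $\delta>0$, let
\[
\mathbb S_\delta=\{P_0-P_1:\ P_0,P_1\in\P,\ \theta(P_0)-\theta(P_1)\ge\delta\},
\]
and use the convention $\inf\varnothing=\infty$. By Remark~\ref{rem:const}, the following statement contains their Corollary~E.1.

\begin{proposition}
Assume A) and B), that $(\P,\dtv)$ is connected, and that $\om(\eps)>0$ for all $\eps>0$. Suppose that there is $c'\in(0,1]$ such that, for all $\delta>0$,
\begin{equation}\label{eq:saddle}
\sup_{\|\ell\|_\infty\le1}\ \inf_{\nu\in\mathbb S_\delta}\int\ell\,d\nu\;\ge\;c'\inf_{\nu\in\mathbb S_\delta}\ \sup_{\|\ell\|_\infty\le1}\int\ell\,d\nu .
\end{equation}
Then, for all $n$ and $\alpha$,
\[
\M_{n,\alpha}(\P,\theta)\le aC_a\;l\left(\om\Big(\frac{4\kappa}{c'\sqrt n}\Big)\right),
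\]
and \eqref{eq:main} holds.
\end{proposition}

\begin{proof}
Fix $\eps>0$, and put $\delta=\frac32\om(\eps)$ and $h=c'\eps$. Since $\delta>\om(\eps)$, every pair with $P_0-P_1\in\mathbb S_\delta$ has $\dtv(P_0,P_1)>\eps$. So the right side of \eqref{eq:saddle} is at least $2h$, and some $\ell$ with $\|\ell\|_\infty\le1$ satisfies $\int\ell\,d\nu>h$ for all $\nu\in\mathbb S_\delta$. Write $m(P)=\E_P[\ell]$. Then $|m(P)-m(P')|\le h$ implies $|\theta(P)-\theta(P')|<\delta$. As $m$ is continuous and $\P$ is connected, $m(\P)$ is an interval. Inserting equally spaced intermediate values of $m$, we obtain for every $N\in\N$
\begin{equation}\label{eq:chain}
|m(P)-m(P')|\le Nh\quad\Longrightarrow\quad|\theta(P)-\theta(P')|\le N\delta .
\end{equation}

Now take $\eps=4\kappa/(c'\sqrt n)$ and use the channel $Q^{(\alpha,\ell)}$. By \eqref{eq:noise}, $|\bar Z_n-m(P)|\le h|T|/4$. Choose $P_1,\dots,P_r\in\P$ such that each point of the closure of $m(\P)$ is within $h/2$ of some $m(P_k)$. Let $Y$ be the projection of $\bar Z_n$ onto this closure, and let $\hat k$ be the first index with $|m(P_k)-Y|\le h/2$. Then
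\[
|m(P_{\hat k})-m(P)|\le h\big(\tfrac12+\tfrac14|T|\big).
\]
Since $\lceil\frac12+\frac14|T|\rceil\le1\vee|T|$, \eqref{eq:chain} gives $|\theta(P_{\hat k})-\theta(P)|\le\delta\,(1\vee|T|)$. By Lemma~\ref{lem:loss}, the estimator $\theta(P_{\hat k})$ has risk at most $C_a\,l(\delta)\le aC_a\,l(\om(\eps))$.

Finally, $|m(P)-m(P')|\le2\dtv(P,P')$, so \eqref{eq:chain} yields $\om(u\eps)\le\frac32\lceil2u/c'\rceil\,\om(\eps)$ for all $u,\eps>0$. With this inequality, \eqref{eq:main} follows as in Corollary~\ref{cor:rate}.
\end{proof}

\end{document}
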